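\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KN}{\mathbin{\ooalign{$\bigcirc$\cr\hidewidth$\wedge$\hidewidth\cr}}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\VolB}{VolB}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\PIC}{\mathfrak{C}_{\mathrm{WPIC}}}
\newcommand{\PICa}{\mathfrak{C}_{\mathrm{WPIC1}}}
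\newcommand{\PICb}{\mathfrak{C}_{\mathrm{WPIC2}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pinched isotropic curvature without volume assumptions]{Ricci flow and pinched isotropic curvature without volume assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complete noncompact manifolds of dimension $n\ge4$ which are weakly PIC1 and have pointwise pinched isotropic curvature. Assuming neither a volume bound nor an upper curvature bound, we construct a complete Ricci flow on every such manifold. We show that the manifold is flat, or diffeomorphic to $\R^n$, or covered by a Riemannian product of a line and a sphere. In dimension $4$, this removes the volume assumptions from the global existence theorem and the topological gap theorem of Ding, Huang and Peng for Hamilton's cone $\fC_{\eta,\mu}$ with $\eta\le1$. This range of $\eta$ is optimal.
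\end{abstract}

\maketitle

\section{Introduction and main results}

A pointwise curvature condition preserved by Ricci flow often determines the topology of a closed manifold. On a noncompact manifold even the existence of the flow is a problem, which is usually solved by adding a lower bound on volume. In this paper, we remove the volume assumption for a $4$-dimensional curvature condition of Hamilton and for its analogue in every higher dimension.

In dimension $4$, write $\Rm=\left(\begin{smallmatrix}A&B\\B^T&C\end{smallmatrix}\right)$ with respect to $\wedge^2=\wedge^+\oplus\wedge^-$. Let $A_i,C_i$ be the eigenvalues of $A,C$ and let $B_i$ be the singular values of $B$, all in increasing order. For $\mu-1\ge\eta\ge0$ and $\mu>1$, Hamilton \cite{H97} shows that Ricci flow preserves the cone $\fC_{\eta,\mu}$ given by
\begin{gather*}
(B_2+B_3)^2\le\eta(A_1+A_2)(C_1+C_2),\\
A_2+A_3\le\mu(A_1+A_2),\qquad C_2+C_3\le\mu(C_1+C_2).
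\end{gather*}
Ding, Huang and Peng \cite[Theorems 1.1--1.3]{DHP} study this cone on noncompact manifolds. For $\eta\le1$, they construct a Ricci flow when the volumes of unit balls are bounded from below. Under maximal volume growth, they prove that a complete manifold is diffeomorphic to $\R^4$ if $\eta\le1$ and is flat if $\eta<\frac9{16}$. Our first result has no volume assumption.

\begin{theorem}\label{thm4}
Let $(M^4,g_0)$ be complete and noncompact with $\Rm_{g_0}\in\fC_{\eta,\mu}$, where $\eta\le1$.
\begin{enumerate}
\item[(i)] There exist $T,D_1>0$ and a complete Ricci flow $g(t)$, $t\in[0,T]$, with $g(0)=g_0$, $\Rm_{g(t)}\in\fC_{\eta,\mu}$ and $|\Rm|_{g(t)}\le D_1/t$.
\item[(ii)] Either $g_0$ is flat, or $M$ is diffeomorphic to $\R^4$, or the universal cover is isometric to $\R\times N$ with $N$ diffeomorphic to $S^3$.
\item[(iii)] If $\eta<1$, then $g_0$ is flat.
\end{enumerate}
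\end{theorem}

The ranges are sharp: (i) and (ii) fail for every $\eta>1$, and (iii) fails for $\eta=1$. See Section \ref{sec-ex}.

The relation between $\fC_{\eta,\mu}$ and the weakly PIC1 cone $\PICa$ is not settled in \cite{DHP}. An elementary computation, Lemma \ref{lma4d}, shows that $\fC_{\eta,\mu}\subset\PICa$ for $\eta\le1$, and that $\fC_{\eta,\mu}$ is PIC1 pinched for $\eta<1$. Hence (iii) is a direct consequence of the theorem of Deruelle, Lee, Schulze, Simon and Topping \cite{DLSST} that PIC1 pinched manifolds are flat or compact. The substance of Theorem \ref{thm4} is the endpoint $\eta=1$, which allows the cylinder, the Bryant soliton and many asymptotically conical metrics. We treat it in all dimensions, under the condition
\begin{equation}\label{P}
\Rm\in\PICa\quad\text{and}\quad\Rm-\theta\Sc\,\I\in\PIC\quad\text{for a constant }\theta>0.
\end{equation}
Here $\Sc$ is the scalar curvature, $\I$ is the curvature operator of the unit sphere, and $\PIC$ is the cone of nonnegative isotropic curvature.

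\begin{theorem}\label{thmn}
Let $(M^n,g_0)$, $n\ge4$, be a complete noncompact manifold satisfying \eqref{P}.
\begin{enumerate}
\item[(i)] There exist $T,D_1>0$ and a complete Ricci flow $g(t)$, $t\in[0,T]$, with $g(0)=g_0$ and $|\Rm|_{g(t)}\le D_1/t$. It satisfies \eqref{P} with a constant $\theta'(n,\theta)>0$.
\item[(ii)] Either $g_0$ is flat, or $M$ is diffeomorphic to $\R^n$, or the universal cover is isometric to $\R\times N$ with $N$ diffeomorphic to $S^{n-1}$.
\end{enumerate}
\end{theorem}

For general weakly PIC1 manifolds, Lai \cite{Lai} and Hochard \cite{Ho} construct the flow under a non-collapsing assumption, and He and Lee \cite{HL} obtain $\R^n$ under maximal volume growth. Lee and Topping \cite{LT1,LT2} need no volume bound, but they assume PIC1 pinching, which by \cite{DLSST} leaves only flat noncompact manifolds. We refer to \cite{Top} for the conjectures without any pinching, which we do not address.

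The constants $T$ and $D_1$ depend on $g_0$, and thin cylinders show that $T$ cannot be uniform. However, the volume growth determines how the flow behaves. Extend $g(t)$ to the maximal interval $[0,T_{\max})$ such that the curvature is bounded on compact subintervals of $(0,T_{\max})$.

\begin{theorem}\label{thmlife}
In Theorem \ref{thmn}, suppose that $g_0$ is not flat. Then
\begin{enumerate}
\item[(i)] $\inf_{x\in M}\VolB_{g_0}(x,1)>0$;
\item[(ii)] $T_{\max}<\infty$ if and only if $g_0$ has linear volume growth;
\item[(iii)] $T_{\max}=\infty$ and $\sup t|\Rm|<\infty$ if and only if $g_0$ has maximal volume growth.
\end{enumerate}
\end{theorem}

As in \cite{LT1,LT2}, we try to build local flows with $|\Rm|\le a/t$. In our setting this estimate can really fail, and it may fail in a collapsed region. On a simply connected manifold with one end, we show that a failure produces a \emph{cap}: a long smooth ball whose boundary is small and non-collapsed at its own scale. The key point, Lemma \ref{lmagap}, is that the volume ratio at this scale cannot take certain small values. A continuity argument therefore moves the cap back to time zero and out to infinity, and the resulting balls exhaust the manifold.

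The paper is organized as follows. Section 2 discusses the curvature conditions and lists known results. In Section 3, we find an invariant cone for \eqref{P}. Section 4 describes regions of high curvature, and Section 5 studies caps. In Section 6, we construct the flow and prove the three theorems. Section 7 contains the examples. All manifolds are smooth and connected.

\section{Curvature conditions and known results}

We write $\Box=\partial_t-\Delta$ and $Q(S)=2(S^2+S^\#)$, so that $\Box\Rm=Q(\Rm)$. On $\mathbb C^n$ and $\wedge^2\mathbb C^n$, let $(\cdot,\cdot)$ be the complex bilinear product and $|\cdot|$ the Hermitian norm. A curvature operator $S$ lies in $\PICb$ if $S(v,\bar v)\ge0$ for all simple $v=z\wedge w$. It lies in $\PICa$ if this holds whenever $(v,v)=0$, and in $\PIC$ if this holds whenever $(z,z)=(z,w)=(w,w)=0$. These cones are preserved by the ODE $S'=Q(S)$. If $S\in\PICa$, then $S_{1212}+S_{1313}\ge0$ in every orthonormal frame, $\Ric\ge0$ and $|S|\le C_n\Sc$. See \cite{Bbook} for these facts. We call $S\in\PICa$ \emph{PIC1 pinched} with constant $\theta>0$ if $S-\theta\Sc\I\in\PICa$.

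\begin{lemma}\label{lma4d}
If $\eta\le1$, then every element of $\fC_{\eta,\mu}$ satisfies \eqref{P} with $\theta=\frac1{12\mu}$. If $\eta<1$, it is PIC1 pinched with constant $\frac{1-\sqrt\eta}{12\mu}$.
\end{lemma}

\begin{proof}
The last two conditions of the cone give $A_1+A_2\ge0$ and $A_1+A_2\ge\frac{2}{3\mu}\operatorname{tr}A=\frac{\Sc}{6\mu}$, and likewise for $C$. Let $v=v_++v_-$ be simple with $(v,v)=0$. Since also $(v,\star v)=0$, both $v_+$ and $v_-$ are null. Thus $v_+=x(\xi_1+i\xi_2)$ and $v_-=y(\zeta_1+i\zeta_2)$ for orthonormal pairs in $\wedge^\pm$ and $x,y\ge0$. It follows that
\begin{align*}
\Rm(v,\bar v)&\ge x^2(A_1+A_2)+y^2(C_1+C_2)-2xy(B_2+B_3)\\
&\ge(1-\sqrt\eta)\big(x^2(A_1+A_2)+y^2(C_1+C_2)\big)\ge\frac{1-\sqrt\eta}{12\mu}\Sc|v|^2.
\end{align*}
For a totally isotropic plane we have $xy=0$, and the factor $1-\sqrt\eta$ can be omitted.
\end{proof}

\begin{lemma}\label{lmaprod}
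If $\R\times N$ satisfies \eqref{P}, then $N$ is PIC1 pinched with constant $\theta$.
\end{lemma}

\begin{proof}
A simple $v$ tangent to $N$ with $(v,v)=0$ has the form $z\wedge w$ with $(z,z)=(z,w)=0$. Add to $w$ a complex multiple of the unit vector along $\R$ to make it null. This does not change $\Rm(v,\bar v)$ and does not decrease $|v|$.
\end{proof}

We will use the following results. A flow on $U$ need not be complete.

\begin{enumerate}
\item[(K1)] \emph{Shrinking balls} \cite[Corollary 3.3]{ST}. If $|\Rm|\le a/t$ and $B_{g(0)}(x,r)\Subset U$, then $B_{g(t)}(x,r-\beta\sqrt{at})\subset B_{g(0)}(x,r)$, where $\beta=\beta(n)$.
\item[(K2)] \emph{Local maximum principle} \cite[Theorem 1.1]{LTam}, rescaled. Suppose $|\Rm|\le a/t$. Let $\varphi$ be continuous with $\varphi(\cdot,0)\le0$ and $\varphi\le a/t$, and let $\Box\varphi\le\psi\varphi$ in the barrier sense where $\varphi>0$, for a continuous $\psi\le a/t$. If $B_{g(0)}(x,\delta)\Subset U$ and $t\le c(n,a)\delta^2$, then $\varphi(x,t)\le t\delta^{-4}$.
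\item[(K3)] \emph{Local existence} \cite{Ho}, \cite[Proposition 4.2]{LT1}. If $|\Rm|_{h}\le r^{-2}$ on $U$, then there is a Ricci flow starting from $h$ on $\{x:B_h(x,r)\Subset U\}\times[0,\alpha_nr^2]$ with $|\Rm|\le\Lambda_nr^{-2}$. Here $0<\alpha_n\le1\le\Lambda_n$.
\item[(K4)] \emph{The non-collapsed case} \cite{Lai}, \cite[Lemma 3.1]{HL}. For $v>0$ there are $\bar T,C_0>0$, depending on $n$ and $v$, with the following properties.

(a) Let $(M,g_0)$ be complete and weakly PIC1, let $4<s\le\infty$, and let $\VolB(x,1)\ge v$ for $x\in B(p,s)$. Then there is a flow from $g_0$ on $B(p,s-2)\times[0,\bar T]$ with $|\Rm|\le C_0/t$, and with $\inj\ge\sqrt{t/C_0}$ on $B(p,s-3)$. It is complete if $s=\infty$.

(b) If a complete weakly PIC1 flow has $\VolB_{g(0)}(x,r)\ge vr^n$, then these two estimates hold at $x$ for $t\le\bar Tr^2$, as long as the flow exists.
\item[(K5)] A complete weakly PIC1 manifold with maximal volume growth and $n\ge4$ is diffeomorphic to $\R^n$ \cite{HL}.
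\item[(K6)] A complete PIC1 pinched manifold of dimension at least $3$ is flat or compact \cite[Theorem 1.3]{DLSST}.
\end{enumerate}
We also use freely the splitting, volume convergence and volume cone theorems for Ricci limit spaces \cite{CC}, and the uniqueness of complete flows of bounded curvature \cite{CZ}.

\section{Preservation of the curvature cone}

In dimension $n\ge3$ and for small $b>0$, put $a_b=b+\frac{n-2}2b^2$ and
\[
\ell_b(S)=S+b\Ric(S)\KN g+\frac{a_b-b}{n}\Sc(S)\,g\KN g.
\]
The formula of B\"ohm and Wilking \cite[Theorem 2]{BW} reads $\ell_b^{-1}Q(\ell_bS)=Q(S)+E_b(S)$, where
\begin{equation}\label{BW}
E_b(S)=2a_b\Ric\KN\Ric+2b^2\,\mathring{\Ric}{}^2\KN g+c_b|\mathring{\Ric}|^2\,g\KN g.
\end{equation}
Here $\Ric=\Ric(S)$ and $c_b=b^2\frac{2-4b-n(n-2)b^2}{n(1+2(n-1)a_b)}>0$. The next construction is in the spirit of Brendle's cones \cite{B19}, and is much simpler because we assume weakly PIC1.

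\begin{proposition}\label{propcone}
For $n\ge4$ and $\theta>0$ there is a closed convex $O(n)$-invariant cone $\fC$, preserved by $S'=Q(S)$, which contains every operator satisfying \eqref{P}. Every element of $\fC$ satisfies \eqref{P} with a constant $\theta'(n,\theta)>0$.
\end{proposition}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\Ric(S)$, and set
\[
\fC=\PICa\cap\ell_b\big(\{S\in\PIC:\lambda_1+\lambda_2\ge0\}\big).
\]
If $\lambda_1+\lambda_2\ge0$, then $\Ric(z,\bar z)\ge0$ for null vectors $z$. Hence $\Ric\KN g$ and $\Ric\KN\Ric$ lie in $\PIC$. As $a_b>b$, this gives the last assertion.

A nonzero operator satisfying \eqref{P} is strictly PIC. Its Ricci tensor is also $2$-positive. Indeed, $\Ric_{11}=\Ric_{22}=0$ would force $R_{1k1k}=R_{2k2k}=0$ for all $k$, contradicting strict PIC. By compactness, all such operators lie in $\fC$ when $b$ is small.

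The three convex conditions defining $\fC$ have the common interior point $\I$, so it suffices to check that the ODE respects each of them at points $\ell_b(S)\in\fC$. This is known for $\PICa$. For $S\in\PIC$ it follows from $E_b(S)\in\PIC$.

Finally, suppose that $\lambda_1+\lambda_2=0$, and work in any corresponding eigenbasis. Put $s_k=S_{1k1k}+S_{2k2k}$ for $k\ge3$. Then $s_k+s_l\ge0$ for $k\ne l$, and
\[
\Ric(Q(S))_{11}+\Ric(Q(S))_{22}=2\sum_{k\ge3}s_k\lambda_k.
\]
This is nonnegative; compare \cite{LN}. If $n=4$, it suffices to note that $s_4-s_3=\lambda_4-\lambda_3\ge0$. If $n\ge5$ and some $s_j<0$, the sum is at least $|s_j|(\Sc-2\lambda_j)$, and $\Sc-2\lambda_j\ge0$ is the scalar curvature of the weakly PIC operator $S|_{e_j^\perp}$. Next, $\Ric(\ell_bS)\ge0$ gives $|\lambda_1|=|\lambda_2|\le2b\Sc$ for small $b$. Therefore
\begin{align*}
\Ric(E_b(S))_{11}+\Ric(E_b(S))_{22}&\ge-4a_b(\lambda_1^2+\lambda_2^2)+4b^2|\mathring{\Ric}|^2\\
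&\ge b^2(8n^{-2}-32a_b)\Sc^2\ge0.\qedhere
\end{align*}
\end{proof}

From now on $n\ge4$ and $\fC$ are fixed, and constants may depend on them.

\begin{lemma}\label{lmapres}
For $a>0$ there is $L_0(a)\ge1$ with the following property. Let $g(t)$ be a flow on $U$ with $\Rm_{g(0)}\in\fC$ and $|\Rm|\le a/t$. If $B_{g(0)}(x,\delta)\Subset U$ and $\delta\ge L_0\sqrt t$, then $\dist(\Rm(x,t),\fC)\le t\delta^{-4}$. In particular, $\fC$ is preserved if $g(0)$ is complete.
\end{lemma}

\begin{proof}
Let $\varphi=\dist(\Rm,\fC)\le|\Rm|$. At a point with $\varphi>0$, let $P\in\fC$ be nearest to $\Rm$, and extend $\xi=(\Rm-P)/\varphi$ by parallel transport. Then $\langle\xi,\Rm\rangle$ is a lower barrier for $\varphi$, and at this point
\[
\Box\langle\xi,\Rm\rangle\le\langle\xi,Q(\Rm)-Q(P)\rangle\le C_n|\Rm|\varphi.
\]
Now apply (K2).
\end{proof}

We will often consider flows $g_j(t)$, $t\in[0,T]$, with $\Rm_{g_j(0)}\in\fC$ and $|\Rm|\le a/t$, on relatively compact $g_j(0)$-balls of radii tending to infinity. By Lemma \ref{lmapres} and (K1), at bounded distance from the centers,
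\begin{equation}\label{distort}
g_j(t)\le(1+o(1))g_j(0),\qquad d_{g_j(0)}\le d_{g_j(t)}+\beta\sqrt{at}.
\end{equation}
If the flows are non-collapsed at the centers at some positive time, a subsequence converges to a complete flow on $(0,T]$ with curvature in $\fC$.

\section{Regions of high curvature}

Our blow-up sequences may collapse. We therefore apply the maximum principle to the set of curvature operators which occur in the limit. We will consider compact sets $\K$ of curvature operators such that
\begin{equation}\label{MP}
\text{if a linear function $\xi$ attains its minimum over $\K$ at $P$, then }\xi(Q(P))\le0.
\end{equation}
Part (i) of the next lemma adapts \cite[Lemma 4.2]{BCW} and \cite{LN}. Part (ii) adapts \cite{BHS}.

\begin{lemma}\label{lmaalg}
Let $\K\subset\PICa$ be a compact set in dimension $m\ge3$ satisfying \eqref{MP}.
\begin{enumerate}
\item[(i)] $\K\subset\PICb$.
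\item[(ii)] If the elements of $\K$ are PIC1 pinched with a common constant, then $\K\subset\R\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal S$ be the set of simple $v$ with $|(v,v)|=1$. Up to a unit complex factor, such a $v$ equals
\[
\frac{(e_1+ixe_2)\wedge(e_3+iye_4)}{\sqrt{(1-x^2)(1-y^2)}},\qquad0\le x\le y<1,
\]
for orthonormal $e_k$; if $m=3$, then $x=0$ and $e_2$ is absent. For $\eps\ge0$ put
\[
\lambda_\eps=\sup\{-S(v,\bar v)-\eps|v|^2:S\in\K,\ v\in\mathcal S\}.
\]
We first show that $\lambda_0<\infty$. Let $F(x,y)=S(v_0,\bar v_0)$, where $v_0$ is the numerator above. This is a polynomial with bounded coefficients. It is nonnegative at both ends of the segment from $(1,x+y-1)$ to $(x+y-1,1)$, so $F(x,y)\ge-C(1-x)(1-y)$. For $m=3$ the same bound follows from $F(0,1)\ge0$.

Suppose that $\lambda_0>0$. We have $\lambda_\eps\uparrow\lambda_0$ as $\eps\downarrow0$. For small $\eps>0$ the supremum is positive and is attained at some $(S,v)$, and $\eps|v|^2\le\lambda_0-\lambda_\eps$. Put $S_\eps=S+\eps\I$. Since $v$ minimizes $S_\eps(v,\bar v)$ on the $SO(m,\mathbb C)$-invariant set $\mathcal S$, Wilking's argument \cite[proof of Theorem 1]{W} gives $S_\eps^\#(v,\bar v)\ge0$. Moreover, $v$ minimizes $S_\eps(v,\bar v)+\lambda_\eps|(v,v)|$ among all simple vectors. Varying in the direction $u=(e_1+ixe_2)\wedge e_3$, we find
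\[
-\operatorname{Re}S_\eps(u,\bar v)=\lambda_\eps(u,v)\ge\lambda_\eps.
\]
As $|u|^2\le2$, we obtain $Q(S_\eps)(v,\bar v)\ge2|S_\eps v|^2\ge\lambda_\eps^2$. Now \eqref{MP} gives
\[
0\ge Q(S)(v,\bar v)\ge\lambda_\eps^2-C\eps|v|^2\ge\lambda_\eps^2-C(\lambda_0-\lambda_\eps).
\]
This is false for small $\eps$. Thus $\lambda_0\le0$, which proves (i).

(ii) For small $b>0$ we have $\ell_b^{-1}\K\subset\PICa$, and $E_b\ge0$ on this set by \eqref{BW}. So $\ell_b^{-1}\K$ satisfies \eqref{MP} for the functions $S\mapsto S(v,\bar v)$, which are the only ones used in (i). Hence $\ell_b^{-1}\K\subset\PICb$, and there is $c>0$ with $P-c\Sc(P)\I\in\PICb$ for all $P\in\K$.

By \cite{BS09}, and \cite{BW} for $m=3$, there is a continuous family of closed convex cones $\hat C(s)\subset\PICb$, $s>0$, with $\I$ in their interiors, which tends to $\PICb$ as $s\to0$ and to $\R_{\ge0}\I$ as $s\to\infty$. At nonzero boundary points of $\hat C(s)$, the vector $Q$ points strictly inward. The set of $s$ with $\K\subset\hat C(s)$ is nonempty and closed. To prove that it is open, we show that for such $s$ and small $\eps>0$,
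\[
P-\eps\Sc(P)\I\in\hat C(s)\quad\text{for all }P\in\K.
\]
If this fails, let $l>0$ be the least number such that $P'=P+(l-\eps\Sc(P))\I\in\hat C(s)$ for all $P\in\K$. For some $P$, the operator $P'$ is a boundary point, and then $0<l\le\eps\Sc(P)$. Choose a linear function $\zeta\ge0$ on $\hat C(s)$ with $\zeta(P')=0$ and $\zeta(\I)=1$. Then $\xi=\zeta-\eps\Sc$ attains its minimum over $\K$ at $P$. But $\xi(Q(P))\ge(c_s-C_s\eps)\Sc(P)^2>0$, contradicting \eqref{MP}. So $\K\subset\hat C(s)$ for all $s$.
\end{proof}

A point $x$ is the center of a \emph{$\delta$-neck} if there is a local diffeomorphism $\Psi$ defined on $S^{n-1}\times(-\delta^{-1},\delta^{-1})$, with $x\in\Psi(S^{n-1}\times\{0\})$, such that $\Sc(x)\Psi^*g$ is $\delta$-close in $C^{[1/\delta]}$ to the round cylinder of scalar curvature $1$. We do not require $\Psi$ to be injective.

\begin{proposition}\label{propdich}
Let $(U_i,g_i(t))$, $t\in[-L_i,0]$, be flows on noncompact $n$-manifolds, where $L_i\to\infty$. Suppose that $\Sc(x_i,0)=1$ and $B_{g_i(0)}(x_i,L_i)\Subset U_i$. Suppose that on these balls, for all $t$, the curvature is uniformly bounded and $\dist(\Rm,\fC)\to0$ uniformly. Then one of the following holds along a subsequence.
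\begin{enumerate}
\item[(A)] The pointed flows converge smoothly to a complete noncompact ancient solution with bounded curvature, $\Rm\in\fC$ and positive sectional curvature.
\item[(B)] The point $x_i$ is the center of a $\delta_i$-neck of $g_i(0)$, where $\delta_i\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $(U_i,g_i(0),x_i)$ converges to a proper noncompact length space $(X,x)$. For $y_i\to y\in X$, pull back $g_i(t)$ by the $g_i(0)$-exponential map at $y_i$ to a ball of fixed small radius. By Shi's estimates and a diagonal argument, these flows converge to a flow for $t\le0$ with $\Rm\in\fC$, which we call the chart at $y$. It maps onto a neighborhood of $y$. Near a point lying over $y'$, it is isometric as a flow to the chart at $y'$ near its center; see \cite{Gl}.

Let $\K$ be the closure of the set of curvature operators of the charts, at all points and times and in all frames. Any $P\in\K$ is a limit of operators occurring at centers of charts. Since $\Ric\ge0$, a ball of fixed radius about the center is relatively compact in its chart at every time. Pulling back by exponential maps at the relevant times and taking a limit, we obtain a local flow on $[-1,0]$ with $\Rm\in\K$ everywhere and $\Rm=P$ at a point at time $0$. The equation $\Box\Rm=Q(\Rm)$ at this point gives \eqref{MP}. By Lemma \ref{lmaalg}, all charts are weakly PIC2.

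If $\Sc$ vanished somewhere at a time $t_0$, all charts would be flat at $t_0$, by the strong maximum principle and the connectedness of $X$. Since $\Box\Sc\le C\Sc$, the same limiting argument, applied to the supremum of $e^{-2Ct}\Sc$ for $t\in[t_0,0]$, would show that they stay flat. This contradicts $\Sc(x_i,0)=1$. So $\Sc>0$, and all charts are strictly PIC.

\emph{Case 1: some complex sectional curvature vanishes at time $0$.} We use holonomy as in \cite[Section 6]{B19}. By the strong maximum principle, at every point and every $t<0$ there is a simple $v\ne0$ with $\Rm(v,\bar v)=0$. The set of such $v$ is invariant under parallel transport, by the local argument of \cite{BS08}. As $\Sc>0$, the local holonomy is not $SO(n)$.

We now go through Berger's list. The Ricci-flat cases are excluded by $\Sc>0$. An irreducible symmetric space which is strictly PIC is a round sphere \cite[Chapter 9]{Bbook}. For $U(n/2)$, the curvature vanishes on the isotropic planes in $T^{1,0}$. For $Sp(n/4)Sp(1)$ with $n\ge8$, write $T_{\mathbb C}=E\otimes H$; the curvature vanishes on the isotropic plane spanned by $e\otimes h$ and $e'\otimes h$ when $e,e'$ are symplectically orthogonal. Hence the holonomy is reducible. Strict PIC then forces a local splitting $\R\times N^{n-1}$.

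By Lemma \ref{lmaprod}, the $\R$-direction is the kernel of $\Ric$. The evolution equation of $\Ric$ on a product shows that this kernel is constant in time. So the factors $N$ are Ricci flows for $t\le0$, and their curvature operators satisfy \eqref{MP} by the argument above. By Lemmas \ref{lmaprod} and \ref{lmaalg} and Schur's lemma, every chart at time $0$ is locally a round cylinder. Its scalar curvature is $1$, since $X$ is connected. Thus, on larger and larger balls, the curvature of $g_i(0)$ approaches that of the cylinder and its covariant derivatives tend to zero. Hamilton's theorem on curvature necks \cite[Section 3]{H97} gives (B).

\emph{Case 2: all complex sectional curvatures are positive at time $0$.} We adapt the convexity argument of \cite{GM}. The space $X$ is an Alexandrov space of nonnegative curvature. Hence the supremum $b$ of the Busemann functions $b_\gamma=\lim_{s\to\infty}(s-d(\gamma(s),\cdot))$ of the rays from $x$ attains its minimum at some point $y$. Let $y_i\to y$, and suppose that $\inj_{g_i(0)}(y_i)\to0$. By iterating a shortest loop in the exponential chart as in \cite{CGT}, we find geodesic loops $c_i$ at $y_i$ whose lengths tend to a small positive number. We may assume that they converge to a loop $c$ at $y$.

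The sectional curvature has a uniform positive lower bound on $B(y_i,2)$, and is at least $-o(1)$ on bounded sets. Let $q_i\to\gamma(s)$ with $s$ large, and put $u_i=d(q_i,x_i)-d(q_i,\cdot)$. For large $i$, the second variation formula gives $\nabla^2u_i\ge c_1(g_i(0)-du_i^2)$ on $B(y_i,1)$ in the barrier sense. Hence $(e^{u_i}\circ c_i)''\ge c_2$, where $c_1,c_2>0$ do not depend on $i$, $s$ or $\gamma$. Passing to the limit and then to the supremum, we see that $e^b\circ c$ is strictly convex. This is impossible, since it takes its minimum at both endpoints.

So there is no collapse, and Hamilton's compactness theorem gives a smooth complete ancient limit. If its sectional curvature vanished somewhere at an earlier time, it would be locally a round cylinder at that time by Case 1, and then also at time $0$ by uniqueness. This proves (A).
\end{proof}

\begin{definition}
A pair of points $(o,x)$ is a \emph{$(w,\eps)$-cap} if there are $r>0$ and a smoothly embedded closed $n$-ball $D$, with $o$ in its interior, such that
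\[
\partial D\subset B(x,r),\qquad\VolB(x,r)>wr^n,\qquad r<\eps\,d(o,x).
\]
We call $r$ the radius of the cap.
\end{definition}

This condition is scaling invariant. It is also open, so a cap in a smooth pointed limit gives caps in the approximating manifolds.

\begin{lemma}\label{lmaanc}
There is $\kappa_n>0$ such that, for every $\eps>0$, every ancient solution as in (A) has a $(\kappa_n,\eps)$-cap at some time.
\end{lemma}

\begin{proof}
By \cite{GM}, every time slice is diffeomorphic to $\R^n$ and has $\inj\ge c_n(\sup\Sc)^{-1/2}$. Suppose that $\sup|t|\Sc<\infty$. For any $(x,t_0)$ and large $\tau$, the reduced distance from $(x,t_0)$ is then uniformly bounded on $B_{g(t_0-\tau)}(x,\sqrt\tau)$, and this ball has volume at least $c\tau^{n/2}$. By \cite[Section 7]{P}, the solution is $\kappa$-noncollapsed on all scales. Brendle and Naff \cite{BN} prove that a noncompact nonflat $\kappa$-noncollapsed ancient solution with bounded curvature, which is weakly PIC2 and satisfies \eqref{P}, is a cylinder, a quotient of one, or the Bryant soliton. None of these has both positive sectional curvature and $\sup|t|\Sc<\infty$.

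Hence $\sup|t|\Sc=\infty$. Hamilton's point picking \cite[Section 16]{H95} and the injectivity radius bound give a smooth eternal limit of rescalings with $\Sc\le1=\Sc(o,0)$. A cylinder is not eternal, so this limit has positive sectional curvature by Proposition \ref{propdich}. By the equality case of the Harnack inequality \cite{B09}, it is a steady gradient soliton. It suffices to find caps in its time zero slice. There $\Ric=\nabla^2f>0$, $\nabla f(o)=0$ and $\Sc+|\nabla f|^2=1$. Thus $f$ grows linearly, $|\nabla f|\ge c>0$ outside $B(o,1)$, and the sublevel sets above the minimum are smooth balls.

We claim that $\Sc\,d(o,\cdot)^2$ is unbounded. Otherwise, identify the level sets $\{f=s\}$ by the flow of $\nabla f/|\nabla f|^2$. Their metrics satisfy $0\le\partial_sh_s\le Cs^{-2}h_s$ for large $s$, so they are uniformly equivalent. By the Gauss equation their curvature tends to zero. Cheeger--Gromov compactness then gives a flat metric on $S^{n-1}$, which is absurd.

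By point picking, there are $x_j\to\infty$ and $L_j\to\infty$ such that $r_j=\Sc(x_j)^{-1/2}=o(d(o,x_j))$ and $\Sc\le4\Sc(x_j)$ on $B(x_j,L_jr_j)$. Since $\partial_t\Sc=2\Ric(\nabla f,\nabla f)\ge0$, Proposition \ref{propdich} applies to the flows rescaled by $r_j^{-2}$. A smooth limit would contain a line \cite[Theorem 5.35]{MT}. So (B) holds; let $\Psi_j$ be the neck maps.

The functions $r_j^{-1}(f-f(x_j))\circ\Psi_j$ subconverge smoothly to a convex function on $S^{n-1}\times\R$ with nowhere vanishing gradient. It is constant on closed geodesics, so it depends only on the $\R$-coordinate. For large $j$, the level set components of $f\circ\Psi_j$ which meet $S^{n-1}\times[-1,1]$ are therefore nearly horizontal spheres. Each of them covers a level set of $f$, which is a sphere, and so is mapped onto it diffeomorphically. Consequently $\Psi_j$ is injective on $S^{n-1}\times[-1,1]$, and $D_j=\{f\le f(x_j)\}$ has boundary in $B(x_j,C_nr_j)$. This gives the required caps.
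\end{proof}

\begin{lemma}\label{lmacross}
There is $c>0$ such that $\Vol(N,k)\ge c\diam(N,k)^{n-1}$ whenever $N^{n-1}$ is closed and simply connected and $\R\times(N,k)$ has curvature in $\fC$.
\end{lemma}

\begin{proof}
Along the Ricci flow $k(t)$ from $k$, the product stays in $\fC$. Since $N$ is not flat, $\Sc>0$ for $t>0$ and the flow becomes singular in finite time. For $a>0$, let $\tau$ be the first time at which $\max t\Sc=a$. Along any sequence of such manifolds with $a\to\infty$, Proposition \ref{propdich} applies to the rescaled products at the maximum points, and (A) is impossible. Thus the sectional curvature of $(a/\tau)k(\tau)$ is close to $\frac1{(n-1)(n-2)}$ on a large ball, and hence everywhere by Myers' theorem. Fix a large $a$ depending only on $\fC$. Klingenberg's estimate gives $\Vol(k)\ge\Vol(k(\tau))\ge c_n(\tau/a)^{(n-1)/2}$, while (K1) gives $\diam(k)\le C_n\sqrt{a\tau}$.
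\end{proof}

\section{Manifolds with a cap}

In this section, $(M,g)$ is complete and noncompact with $\Rm\in\fC$. Fix $o\in M$. For $x\ne o$ define
\[
\rho(x)=\inf\{r:\partial D\subset B(x,r)\text{ for some }D\},\qquad\nu(x)=\frac{\VolB(x,\rho(x))}{\rho(x)^n},
\]
where $D$ ranges over smoothly embedded closed $n$-balls with $o$ in the interior. The function $\rho$ is $1$-Lipschitz. It is positive, because the complement of a small ball about $x$ is connected, is unbounded and contains $o$. Both $\rho$ and $\nu$ vary continuously with $x$, and with time along a flow of bounded curvature. By volume comparison,
\[
(o,x)\text{ is a $(w,\eps)$-cap}\iff\rho(x)<\eps\,d(o,x)\text{ and }\nu(x)>w.
\]

\begin{lemma}\label{lmavol}
Let $\Omega$ be a compact domain with $\partial\Omega\subset B(x,r)$.
\begin{enumerate}
\item[(i)] If $o\in\Omega$ and $d=d(o,x)\ge4r$, then $\Vol(B(o,s)\setminus\Omega)\le C_n(r/d)^{n-1}s^n$.
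\item[(ii)] If $B(p,s)\subset\Omega$, then $\VolB(p,s)\le C_nsr^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J(u)$ be the polar volume density along a minimizing geodesic from $o$ which first meets $\partial\Omega$ at $u_0$. For $u\in[u_0-r,u_0]$ the geodesic lies in $B(x,2r)$. Since $J(u)/u^{n-1}$ is nonincreasing, for $u\ge u_0$ we have
\[
J(u)\le\Big(\frac{u}{u_0-r}\Big)^{n-1}\frac1r\int_{u_0-r}^{u_0}J.
\]
Integrating and using $\VolB(x,2r)\le C_nr^n$ gives (i). For (ii), use instead geodesics from a point $q\notin\Omega$, and let $q\to\infty$. The factor in parentheses tends to $1$ on $B(p,s)$, and each geodesic spends length at most $2s$ there.
\end{proof}

\begin{lemma}\label{lmasplit}
Let $(M_j,g_j,o_j)$ be as above, with $\rho(x_j)=1$ and $d(o_j,x_j)\to\infty$. Choose rays $\gamma_j$ from $o_j$, and balls $D_j$ about $o_j$ with $\partial D_j\subset B(x_j,2)$.
\begin{enumerate}
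\item[(i)] A subsequence of $(M_j,g_j,x_j)$ converges to a product $(\R\times Y,(0,y_0))$ with $Y=\overline B(y_0,2)$, and the rays converge to a line $\R\times\{y_1\}$.
\item[(ii)] Suppose that flows starting from $g_j$, as in \eqref{distort}, converge smoothly for $t>0$. Then each time slice of the limit is a product $\R\times N$ with $N$ closed and simply connected. For large $j$, the copy of $\partial D_j$ in the limit separates its two ends.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ray $\gamma_j$ crosses $\partial D_j$, say at $\gamma_j(s_j)$. So the limit contains a line and splits. The point $\gamma_j(s)$ lies in $D_j$ for $s<s_j-4$, and outside $D_j$ for $s>s_j+4$. If some $y\in Y$ had $d(y,y_0)>2$, we could join $(-10,y_1)$ to $(10,y_1)$ through $\R\times\{y\}$ while avoiding the closed $2$-ball about $(0,y_0)$. An approximating path in $M_j$ would leave $D_j$ without meeting $\partial D_j$, which is impossible.

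(ii) By \eqref{distort}, the time slice is at finite Gromov--Hausdorff distance from $\R\times Y$. It therefore has two ends and splits as $\R\times N$ with $N$ closed. The spheres $\partial D_j$ lie in a fixed bounded region. They separate the ends, as one sees from the points $\gamma_j(s_j\pm s)$ with $s$ large. By van Kampen's theorem, $\pi_1(\R\times N)$ is the free product of the fundamental groups of the two sides. Each side contains a slice $\{z\}\times N$, so each free factor is the whole group. Hence the group is trivial.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lmagap}
There is $w_0\in(0,\kappa_n/2]$ such that for each $w\in(0,w_0]$ there is $\eps_0(w)\in(0,\frac1{100})$ with the following properties. Suppose that $\rho(x)\le\eps_0(w)d(o,x)$. Then
\begin{enumerate}
\item[(i)] $\nu(x)\ne w$;
\item[(ii)] if $\gamma$ is a ray from $o$ and $x$ is a nearest point of $\gamma$ to $y$, then $d(x,y)\le3\rho(x)$.
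\end{enumerate}
\end{lemma}

\begin{proof}
If either assertion fails for arbitrarily small $\eps_0$, rescaling gives a sequence as in Lemma \ref{lmasplit}. In case (ii) we have $y_1=y_0$, and the limit contains a point at distance $3$ from $\R\times\{y_0\}$. This is a contradiction.

In case (i) we have $\VolB(x_j,1)=w$. By volume convergence and the translation invariance of $\R\times Y$, all unit balls centered in $B(x_j,s_j)$ have volume at least $4^{-n}w$, for some $s_j\to\infty$. So (K4) provides flows $g_j(t)$ which subconverge smoothly. Fix $t>0$ with $\beta\sqrt{C_0t}<\frac1{10}$, and write the limit at this time as $\R\times N$, with base point $(0,z_0)$.

The sphere $\partial D_j$ meets every line $\R\times\{z\}$, so $N=B(z_0,3)$. By \eqref{distort}, the copy of $[-1,1]\times N$ in $M_j$ lies in $B_{g_j}(x_j,5)$, and therefore $2\Vol(N)\le5^nw$. By Lemma \ref{lmacross}, $\diam N\le\frac1{10}$ if $w_0$ is small enough, depending only on $\fC$.

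Choose a compactly supported diffeomorphism of $(-4,4)\times N$ which takes $[-3,3]\times N$ into $[-\frac1{10},\frac1{10}]\times N$. Transplant it to $M_j$ and extend it by the identity. It fixes $o_j$, and it takes $D_j$ to a smooth ball whose boundary lies in $B_{g_j(t)}(x_j,\frac14)\subset B_{g_j}(x_j,\frac12)$. This contradicts $\rho(x_j)=1$.
\end{proof}

\begin{proposition}\label{propprop}
For $w\le w_0$ and $\eps\le\eps_0(w)$ there is $\eps_1(w,\eps)>0$ with the following property. If $(o,x)$ is a $(w,\eps_1)$-cap and $\gamma$ is a ray from $o$, then $(o,\gamma(s))$ is a $(w,\eps)$-cap for all large $s$.
\end{proposition}

\begin{proof}
Let $\eps_1\le\eps/10$, and let $D,r$ belong to the given cap. Move a point $z$ along a minimizing geodesic from $x$ to the last point of $\gamma$ in $D$, and then outward along $\gamma$. Suppose that there is a first $z$ for which $(o,z)$ is not a $(w,\eps)$-cap. By continuity and Lemma \ref{lmagap}, we have $\nu(z)>w$ and $\rho(z)=\eps\,d(o,z)>4r$. As $\rho\le2r$ on the first segment, $z=\gamma(s)\notin D$ for some $s$. Since $d(z,x)\ge\rho(z)-r$, the ball $B(z,\rho(z)/2)$ misses $B(x,r)$, and so lies in $B(o,2s)\setminus D$. Volume comparison and Lemma \ref{lmavol} give
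\[
w(\eps s/2)^n\le C_n\eps_1^{n-1}s^n,
\]
which is false for small $\eps_1$.
\end{proof}

Put $w_*=w_0/2$ and $\eps_*=\eps_1(w_*,\eps_0(w_*))$. We call $g$ \emph{capped} if it has a $(w_*,\eps_*)$-cap.

\begin{theorem}\label{thmcap}
If $g$ is capped, then $M$ is diffeomorphic to $\R^n$, $\inf_x\VolB(x,1)>0$, and the isometry group of $g$ has bounded orbits.
\end{theorem}

\begin{proof}
Let $\gamma$ be a ray from $o$, and put $\rho_s=\rho(\gamma(s))$. By Proposition \ref{propprop}, there is $s_1\ge2$ such that $\rho_s<s/100$ and $\nu(\gamma(s))>w_*$ for $s\ge s_1$. Choose smooth balls $D_s$ about $o$ with $\partial D_s\subset B(\gamma(s),2\rho_s)$. Then $D_s\supset B(o,s/2)$. So every compact set lies in an open set diffeomorphic to $\R^n$, and $M$ is diffeomorphic to $\R^n$ by the Brown--Stallings lemma \cite{Mil}. Also, Lemma \ref{lmavol} gives
\begin{equation}\label{linear}
\VolB(o,u)\le C_nu\rho_s^{n-1}\quad\text{for }u\le s/2.
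\end{equation}
In particular, $\inf_{s\ge s_1}\rho_s>0$.

Suppose that $y$ has a nearest point on $\gamma$ in $\gamma([0,s_1])$, and let $s=4s_1$. Then $y\in D_s$. Otherwise a shortest geodesic from that point to $y$ would cross $\partial D_s$ at a point whose distance to $\gamma$ is both at least $s/2$ and at most $2\rho_s$. Hence, by Lemma \ref{lmagap}(ii), for every $y$ outside a compact set there is $s\ge s_1$ with
\begin{equation}\label{cover}
d(y,\gamma(s))\le3\rho_s,\quad\text{and so}\quad\VolB(y,u)\ge4^{-n}w_*u^n\text{ for }u\le4\rho_s.
\end{equation}
This proves the volume bound.

Finally, let $\sigma$ be an isometry for which $d=d(o,\sigma o)$ is large. By \eqref{cover}, some $\partial D_s$ lies in $B(\sigma o,d/4)$. So every path from $o$ to infinity meets $B(\sigma o,d/4)$, and every path from $\sigma^{-1}o$ to infinity meets $B(o,d/4)$. But \eqref{cover} also joins $\sigma^{-1}o$ to $\gamma$, and then to infinity, outside $B(o,d/2)$. This is a contradiction.
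\end{proof}

\section{Existence of Ricci flow and applications}

Up to and including Theorem \ref{thmalt}, let $(M,g_0)$ be complete and simply connected, with exactly one end and $\Rm_{g_0}\in\fC$. We use an exhaustion in which the compact side of a hypersurface is always filled in. Fix $p\in M$ and put
\[
\phi(y)=\sup_c\min_{z\in c}d_{g_0}(p,z),\qquad U(R)=\{\phi<R\},\qquad U(\infty)=M,
\]
where $c$ ranges over proper paths from $y$ to infinity. The function $\phi$ is $1$-Lipschitz and $\phi\le d_{g_0}(p,\cdot)$. It is proper, since minimizing geodesics from $p$ to a divergent sequence subconverge to a ray. For a connected compact domain $\Omega$, the definition gives
\begin{equation}\label{hull}
\max_\Omega\phi=\max_{\partial\Omega}\phi,\qquad\text{and}\qquad\min_\Omega\phi=\min_{\partial\Omega}\phi\ \text{ if }p\notin\Omega.
\end{equation}

\begin{proposition}\label{propfind}
Let $\Lambda\ge1$ and $\eps>0$. For every sufficiently large $a$ there are $L,T>0$ with the following property. Let $g(t)$ be a flow on $U(R)\times[0,\tau]$ with $g(0)=g_0$ and $|\Rm|\le\Lambda a/t$, where either $R=\infty$, or $R\ge3$ and $\tau\le T$. Suppose that $|\Rm|(x,\tau)\ge a/\tau$ for some $x\in U(R-2L\sqrt\tau)$. Then, for some $t\in[\tau/2,\tau]$, the metric $g(t)$ has a $(\kappa_n,\eps)$-cap $(o,x')$ with
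\[
r\ge\sqrt\tau/a,\qquad D\cup B_{g(t)}(x',r)\subset B_{g(t)}(o,\sqrt\tau),\qquad B_{g(t)}(o,3\sqrt\tau)\Subset U(R).
\]
\end{proposition}

\begin{proof}
Suppose that this fails for $a_i\to\infty$. Take counterexamples for $L_i=i(L_0(\Lambda a_i)+\sqrt{a_i})$ and $T_i=(iL_i)^{-2}$. We omit the index, and $o(1)$ refers to $i\to\infty$. Put $W=U(R-L\sqrt\tau)$ and $\delta(y)=d_{g_0}(y,M\setminus U(R))\in[0,\infty]$. By Lemma \ref{lmapres},
\begin{equation}\label{error}
\dist(\Rm,\fC)\le\tau\delta^{-4}\quad\text{and}\quad g(t)\le(1+o(1))g_0\quad\text{on }\{\delta\ge L\sqrt\tau/2\}.
\end{equation}
By (K1), this set compactly contains $B_{g(t)}(y,10\sqrt\tau)$ for all $y\in\overline W$ and $t\le\tau$.

\emph{Step 1: points of high curvature are neck centers.} Consider any sequence $y\in\overline W$ with $\Sc(y,\tau)\ge\Sc(x,\tau)/4$. Then $\Sc(y,\tau)$ is comparable to $a/\tau$, and Proposition \ref{propdich} applies to the flows on $[\tau/2,\tau]$ rescaled at $(y,\tau)$. In case (A), Lemma \ref{lmaanc} gives caps of size comparable to $\sqrt{\tau/a}$, contrary to our assumption. So all such points are centers of $o(1)$-necks of $g(\tau)$.

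We recall the structure of such a region from \cite[Section 3]{H97}. It has a canonical foliation by closed embedded hypersurfaces of constant mean curvature. These are the images of nearly horizontal spheres under the neck maps, and the lapse is nearly constant on each leaf. Since $M$ is simply connected and has one end, each leaf is two-sided and bounds a unique compact domain. Nearby leaves are therefore nested and diffeomorphic. By (K1), each leaf has $g_0$-diameter at most $C\sqrt{a\tau}=o(L\sqrt\tau)$.

\emph{Step 2: following the neck.} Let $\Sigma_s=\partial\Omega_s$ be the leaves, with $x\in\Sigma_0$ and $\Omega_s$ increasing. Normalize $s$ so that the lapse $u=1+o(1)$ has mean value $1$. Let $A(s)$ be the $g(\tau)$-area of $\Sigma_s$ and $H(s)$ its mean curvature. The order of $\pi_1(\Sigma_s)$ is constant, so
\[
A(s)/A(0)=(1+o(1))\big(\Sc(x,\tau)/\Sc(y,\tau)\big)^{(n-1)/2}\quad\text{for }y\in\Sigma_s.
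\]
Continue the family to the maximal interval $(s_-,s_+)$ on which $\Sigma_s\subset W$ and $A(s)<2A(0)$. On these leaves $\Sc>\Sc(x,\tau)/2$. By Step 1, the family extends to each finite endpoint, and there one of the two conditions fails. The upper curvature bound gives $A(s)\ge cA(0)$ with $c>0$.

Since $\Omega_0$ has finite volume, $s_->-\infty$. Since $\Omega_0\subset W$ by \eqref{hull}, we must have
\begin{equation}\label{inner}
A(s_-)=2A(0).
\end{equation}
We have $(\log A)'=H$ and $H'=-\Delta u-(|\mathrm{II}|^2+\Ric(\mathbf n,\mathbf n))u$, where $\mathbf n$ is the unit normal. Averaging over $\Sigma_s$ and using \eqref{error}, we obtain
\begin{equation}\label{concave}
(\log A)''\le C_n\tau\max_{\Sigma_s}\delta^{-4}.
\end{equation}

\emph{Step 3: the outer end.} If $s_+=\infty$, then $W$ has infinite volume, so $R=\infty$ and $\log A$ is concave. By \eqref{inner}, $A(s)\to0$ as $s\to\infty$, which is impossible. So $s_+<\infty$.

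A path from $\Sigma_s$ to $M\setminus U(R)$ must cross all the leaves up to $\Sigma_{s_+}\subset\overline W$. By \eqref{error}, it follows that $\delta\ge L\sqrt\tau+(s_+-s)/2$ on $\Sigma_s$. Integrating \eqref{concave} twice, we see that $\log A$ differs by $O(L^{-2})$ from a concave function on $[s_-,s_+]$. Together with \eqref{inner}, this excludes $A(s_+)=2A(0)$.

Thus $\Sigma_{s_+}$ meets $\partial W$. In particular $R<\infty$ and $L\sqrt\tau\le1/i$. On $\Sigma_{s_+}$ we have $\phi>R-2L\sqrt\tau>\max\{\phi(x),1\}$. By \eqref{hull}, $p\in\Omega_{s_+}$, and hence $B_{g_0}(p,1)\subset\Omega_{s_+}$. But the $g_0$-diameter of $\Sigma_{s_+}$ tends to zero. This contradicts Lemma \ref{lmavol}(ii).
\end{proof}

Next we move the cap back to the initial time. This yields a curvature estimate.

\begin{proposition}\label{propest}
Suppose that $g_0$ is not capped, and let $\Lambda\ge1$. For every sufficiently large $a$ there are $L',T'>0$ with the following property. Let $g(t)$ be a flow on $U(R)\times[0,\tau]$ with $g(0)=g_0$ and $|\Rm|\le\Lambda a/t$, where either $R=\infty$, or $R\ge4$ and $\tau\le T'$. Then
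\[
|\Rm|(\cdot,\tau)<a/\tau\quad\text{on }U(R-L'\sqrt\tau).
\]
\end{proposition}

\begin{proof}
Put $\eps'=\min\{\eps_0(w_0)/2,\eps_*/3\}$ and $\eps=\eps_1(w_0,\eps')/2$. Fix $a,L,T$ as in Proposition \ref{propfind}. Suppose that the assertion fails for $L'=j$ and $T'=j^{-2}$, for every $j$. For large $j$, apply Proposition \ref{propfind} to the $j$-th counterexample on $U(R_j-(j-2L)\sqrt{\tau_j})$. We obtain caps $(o_j,x_j')$ at times $t_j\in[\tau_j/2,\tau_j]$.

Rescale so that $t_j=1$, and call the flows $g_j(t)$. They are defined on balls about $o_j$ of radii tending to infinity. Since $a$ is now fixed, the caps have bounded size and give a uniform lower volume bound near $o_j$. A subsequence converges to a complete noncompact flow $(M_\infty,h(t),o)$, $t\in(0,1]$, with $\Rm\in\fC$ and $|\Rm|\le\Lambda a/t$. Transplanting one of the caps, we see that $h(1)$ has a $(w_0,2\eps)$-cap with first point $o$.

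By Proposition \ref{propprop}, there is a $(w_0,\eps')$-cap $(o,x)$ of $h(1)$ with $\eps'd_{h(1)}(o,x)>\beta\sqrt{\Lambda a}$. Since $d_{h(1)}\le d_{h(t)}\le d_{h(1)}+\beta\sqrt{\Lambda a}$, we have
\[
\rho_{h(1)}(x)\le\rho_{h(t)}(x)<2\eps'd_{h(t)}(o,x)\quad\text{for all }t\in(0,1].
\]
By Lemma \ref{lmagap}, $\nu_{h(t)}(x)$ never equals $w_0$. So $(o,x)$ is a $(w_0,2\eps')$-cap of every $h(t)$, of radius at least $\rho_{h(1)}(x)$.

Fix $t$ such that $\beta\sqrt{\Lambda at}$ is sufficiently small compared with $\rho_{h(1)}(x)$, and transplant this cap to $g_j(t)$ for large $j$. Increase its radius by $\beta\sqrt{\Lambda at}$. By \eqref{distort}, it becomes a $(w_*,3\eps')$-cap of $g_j(0)$. As $g_j(0)$ is a multiple of $g_0$, the metric $g_0$ is capped, a contradiction.
\end{proof}

The next lemma is a short consequence of the lifting technique of \cite{DLSST}. See \cite{CL} for a related result under nonnegative complex sectional curvature.

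\begin{lemma}\label{lmaIII}
If $g(t)$, $t\in[0,\infty)$, is a complete flow on a simply connected manifold with $\Ric\ge0$ and $|\Rm|\le a/t$, then $g(0)$ has maximal volume growth.
\end{lemma}

\begin{proof}
Apply \cite[Lemma 5.1]{DLSST} to rescalings of the flow. It gives $v(n,a)>0$ and, for each $l>0$, a local diffeomorphism $e$ from a Euclidean ball $\hat B$ with $e(0)=p$, such that $\hat g=e^*g(0)$ satisfies $B_{\hat g}(0,l)\Subset\hat B$ and $\VolB_{\hat g}(0,s)\ge vs^n$ for $s\le l$.

Fix $s$. By simple connectedness and compactness, there is $l>s$ such that any two paths from $p$ of length at most $s$ with the same endpoint are homotopic, with fixed endpoints, through paths of length less than $l$. Such a homotopy lifts under $e$. Hence $e$ is injective on $B_{\hat g}(0,s)$, and $\VolB_{g(0)}(p,s)\ge vs^n$.
\end{proof}

\begin{theorem}\label{thmalt}
The metric $g_0$ is capped or has maximal volume growth. In either case, $M$ is diffeomorphic to $\R^n$ and $\inf_x\VolB_{g_0}(x,1)>0$.
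\end{theorem}

\begin{proof}
Suppose that $g_0$ is not capped. We follow the extension scheme of \cite{Ho,LT1}. Take $\Lambda=2\Lambda_n$, and take $a\ge1$, $L'$ and $T'$ from Proposition \ref{propest}. We may assume that $L'\ge2+\beta\sqrt{\Lambda a}$. For any large $R_0$, (K3) gives a flow on $U(R_0)\times[0,t_0]$ with $|\Rm|\le\Lambda a/t$, for some small $t_0<T'$.

Suppose that we have such a flow on $U(R_k)\times[0,t_k]$, with $R_k\ge4$ and $t_k\le T'$. Then $|\Rm|(\cdot,t_k)\le a/t_k$ on $U(R_k-L'\sqrt{t_k})$. By (K3) and (K1), the flow extends to $U(R_{k+1})\times[0,t_{k+1}]$, where
\[
R_{k+1}=R_k-2L'\sqrt{t_k},\qquad t_{k+1}=(1+\alpha_n/a)t_k.
\]
On the new interval, $|\Rm|\le\Lambda_na/t_k\le\Lambda a/t$. The total loss of radius before $t_k$ exceeds $T'$ is bounded by a geometric series independent of $R_0$. Letting $R_0\to\infty$ as in \cite[Corollary 5.1]{DHP}, we obtain a complete flow on $M\times[0,T']$ with $|\Rm|\le\Lambda a/t$.

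Extend this flow maximally by Shi's theorem. Suppose that $t|\Rm|$ is unbounded, as it is when the maximal time is finite. Then $a'=\frac12\sup_{t\le\tau'}t|\Rm|$ can be made arbitrarily large by the choice of $\tau'$, and $|\Rm|(x,\tau)\ge a'/\tau$ for some $x$ and $\tau\le\tau'$. This contradicts Proposition \ref{propest} with $\Lambda=2$ and $R=\infty$. So the flow is immortal with $t|\Rm|$ bounded. By Lemmas \ref{lmapres} and \ref{lmaIII}, $g_0$ has maximal volume growth.

The last assertion follows from Theorem \ref{thmcap} in the first case, and from (K5) and volume comparison in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmn} and Theorem \ref{thmlife}(i)]
We may assume that $g_0$ is not flat. Let $(\tilde M,\tilde g_0)$ be the universal cover.

If $\tilde M$ has at least two ends, it splits as $\R\times N$ with $N$ closed and simply connected. By Lemma \ref{lmaprod}, the flow on $N$ is strictly PIC1 for $t>0$. So $N$ is diffeomorphic to $S^{n-1}$ by \cite{H82,B08}. The product flow descends to $M$. The deck group is finite because $M$ is noncompact. Hence $M$ is non-collapsed and has linear volume growth, and $T_{\max}<\infty$.

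Otherwise Theorem \ref{thmalt} applies to $\tilde M$. We claim that the deck group is finite. It is then trivial, as it acts freely on $\R^n$. So $M=\tilde M$, and (K4) and Lemma \ref{lmapres} give the required flow.

If $\tilde g_0$ is capped, the claim follows from Theorem \ref{thmcap}. Suppose that $\tilde g_0$ has maximal volume growth and that $r_j=d(p,\sigma_jp)\to\infty$ for deck transformations $\sigma_j$. A subsequence of $(\tilde M,r_j^{-2}\tilde g_0,p)$ converges to a metric cone $X$ with vertex $x_0$. The points $\sigma_jp$ converge to a second vertex $x_1\ne x_0$. By (K4), there is a limit flow $h(t)$, $t>0$, coming out of $X$. It is complete, with $\Rm\in\fC$, $|\Rm|\le C/t$ and the same asymptotic volume ratio as $\tilde g_0$.

For such a flow, Chan, Lee and Peachey \cite[Theorem 6.1]{CLP} associate to each vertex $x_k$ a smooth function $u_k$ with
\[
\nabla^2u_k=t\Ric+\tfrac12h(t),\qquad u_k(\cdot,t)\to\tfrac14d_X(x_k,\cdot)^2\quad\text{as }t\to0.
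\]
For small $t$, the function $u_0-u_1$ is nonconstant and has zero Hessian, so $h(t)$ splits off a line. The other factor is noncompact, and it is PIC1 pinched by Lemma \ref{lmaprod}. By (K6), $h(t)$ is flat, and hence Euclidean. Therefore $\tilde g_0$ has asymptotic volume ratio $1$ and is flat, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlife}(ii) and (iii)]
The split case was settled above, so let $M$ be simply connected with one end. Then (iii) follows from (K4)(b) and Lemma \ref{lmaIII}. This also proves (ii) under maximal volume growth. We may therefore assume that $g_0$ is capped, and we use the notation of Theorem \ref{thmcap}.

Suppose that $\rho_{s_j}$ is bounded for some $s_j\to\infty$. Then the volume growth is linear by \eqref{linear}. If $T_{\max}=\infty$, the flows based at $\gamma(s_j)$ and rescaled by $\rho_{s_j}^{-2}$ subconverge on $(0,\infty)$. By Lemma \ref{lmasplit} and uniqueness, we obtain an immortal flow with positive scalar curvature on a closed manifold $N$. This is impossible, so $T_{\max}<\infty$.

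Suppose instead that $\rho_s\to\infty$. By \eqref{cover}, for every $u>0$ we have $\VolB(y,u)\ge4^{-n}w_*u^n$ for all $y$ outside a compact set. Placing disjoint balls along $\gamma$ shows that $\VolB(o,s)/s\to\infty$. Assume that $T_{\max}<\infty$, and choose $u$ with $\bar Tu^2>T_{\max}$. By (K4)(b), the $g(t)$-volumes of unit balls centered outside a compact set are bounded from below for $t\in[T_{\max}/2,T_{\max})$. Distances do not increase, so volume comparison extends this bound to all centers. Applying (K4)(b) from a time close to $T_{\max}$ bounds the curvature up to $T_{\max}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Parts (i) and (ii) follow from Lemma \ref{lma4d} and Theorem \ref{thmn}, since complete flows with $|\Rm|\le D_1/t$ preserve $\fC_{\eta,\mu}$ \cite[Corollary 3.1]{DHP}. Part (iii) follows from Lemma \ref{lma4d} and (K6).
\end{proof}

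\section{Sharpness of the range of \texorpdfstring{$\eta$}{eta}}\label{sec-ex}

The metric $ds^2+f(s)^2g_{S^3}$ has radial curvature $K_0=-f''/f$ and spherical curvature $K_1=(1-f'^2)/f^2$. All $A_i$ and $C_i$ equal $\frac12(K_0+K_1)$, and all $B_i$ equal $\frac12|K_1-K_0|$. For $\eta\ge1$ and any admissible $\mu$, the curvature therefore lies in $\fC_{\eta,\mu}$ provided that
\begin{equation}\label{warp}
|f'|\le1,\qquad ff''\le\alpha_0(1-f'^2),\qquad\text{where }\alpha_0=\frac{\sqrt\eta-1}{\sqrt\eta+1}.
\end{equation}

\emph{Flatness fails for $\eta=1$.} Take a concave $f$ on $[0,\infty)$ with $f=s$ near $0$ and $f'=\frac12$ for large $s$. This gives a nonflat metric on $\R^4$ with maximal volume growth.

\emph{The classification fails for $\eta>1$.} For $0<\alpha\le\alpha_0$, let $f_\alpha$ solve $f''=\alpha f^{-2\alpha-1}$ with $f(0)=1$ and $f'(0)=0$. Then $f_\alpha'^2=1-f_\alpha^{-2\alpha}$, so \eqref{warp} holds. We obtain a complete metric $g_\alpha$ on $\R\times S^3$ with maximal volume growth. It is not flat and is not a product with a compact factor.

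\emph{Existence fails for $\eta>1$.} Suppose that a flow on $[0,T]$ has $|\Rm|\le D_1/t$, and that initially $\Sc\ge K$ on a relatively compact ball of radius $\delta$, where $K^{-1}\le\delta^2\le T$. Apply (K2) to $\varphi=\delta^{-2}(1-\Sc/K)$ on $[0,\delta^2]$. It shows that $\Sc\ge K/2$ at the center at time $c(D_1)\delta^2$. Hence
\begin{equation}\label{obstruct}
K\delta^2\le C(D_1).
\end{equation}
For small $c>0$, the function $f=c(1+s^2)^{-1/2}$ satisfies \eqref{warp} and defines a complete metric with $\Sc\to\infty$ at infinity. By \eqref{obstruct}, no flow as in Theorem \ref{thm4}(i) starts from it.

\begin{remark}
The non-collapsed statement \cite[Theorem 1.1]{DHP} does not extend to $\eta>1$ either. As $\alpha\to0$, we have $f_\alpha\to1$ locally smoothly, so $g_\alpha$ contains longer and longer necks. For fixed $\alpha$, we have $|f_\alpha'|\to1$ at infinity. Sufficiently small multiples of $g_\alpha$ thus have a universal lower bound on the volumes of unit balls. For any given $T$ and $D_1$, they violate \eqref{obstruct} when $\alpha$ is small.
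\end{remark}

\end{document}
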